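\documentclass[preprint,amsmath,amssymb,prd]{revtex4}
\usepackage{bm}
\newcommand{\vt}{\vartheta}
\newcommand{\bvt}{\bm{\vartheta}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\begin{document}

\title{Tetrad-independent properties of the Thomas effect in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin precession in a gravitational field is the sum of a Thomas contribution and a contribution of the rest frame gravitomagnetic field. Both depend on the tetrad. Properties of this splitting that hold for all tetrads are derived. The spacetimes in which either contribution can be removed are determined, and all of them are conformally flat. It is proved that, in vacuum, the precession of every free gyroscope can be made collinear with its Thomas precession only for the Minkowski, Schwarzschild, Kasner, and Taub metrics. In particular, this is impossible in any region of a rotating Kerr spacetime. Far from a stationary source, each contribution obeys a Gauss law whose charge is the mass. This law gives sharp lower bounds on the mean-square precession.
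\end{abstract}

\maketitle

\section{Introduction}

The precession of a gyroscope is measured with respect to some axes, and in general relativity (GR) these axes are supplied by a tetrad. Pomeransky and Khriplovich (PK) \cite{PK} expressed the precession in terms of gravitoelectric and gravitomagnetic fields built from the Lorentz connection. Silenko \cite{Silenko} showed that the angular velocity splits into two parts, $\bm\Omega=\bm\Omega_L+\bm\Omega_T$. The first is caused by the gravitomagnetic field in the particle rest frame. The second has the same form as the Thomas precession of special relativity \cite{Thomas}. He calculated both parts in several particular tetrads. In the weak Schwarzschild field with the isotropic tetrad, they are nonzero and collinear, and $\bm\Omega\approx-3\bm\Omega_T$ for slow particles.

Decompositions of the precession relative to a given family of observers had been obtained by Massa and Zordan \cite{MZ}, by Jantzen, Carini, and Bini \cite{JCB}, and by Jonsson \cite{Jonsson}. The terminology varies. In Ref.~\cite{JCB}, only the effect of nongravitational forces is named after Thomas, and Mashhoon and Obukhov \cite{MO} have warned against applying the Thomas formula to free particles. We use the definition of Ref.~\cite{Silenko} throughout. The dependence on the tetrad has been discussed in Ref.~\cite{Warszawa}, and frames with no Wigner rotation of a given photon have been considered in Ref.~\cite{AS}.

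These works leave open which features of the splitting belong to the spacetime and which to the tetrad. At a single event nothing is invariant, because the PK fields can be given arbitrary values there. One may therefore suspect that a suitable tetrad removes the Thomas effect, or makes it responsible for the whole precession, or at least makes the precession proportional to it. To our knowledge, these possibilities have not been settled.

In the present work, we settle the first two for arbitrary spacetimes and the third for vacuum spacetimes. No symmetry, weak-field approximation, or gauge condition is assumed. The main result is a uniqueness theorem: the only curved vacuum spacetimes in which $\bm\Omega$ can be made collinear with $\bm\Omega_T$ are those of Schwarzschild, Kasner, and Taub. We also prove that the weak-field values found in Ref.~\cite{Silenko} for one tetrad minimize the mean-square precession far from any stationary source, among all tetrads with a suitable falloff.

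Section \ref{general} collects the equations of motion. Tetrads with $\bm\Omega_L=0$ or $\bm\Omega_T=0$ are found in Sec.~\ref{absent}. The uniqueness theorem is proved in Sec.~\ref{collinear}, and the Gauss law and the lower bounds are derived in Sec.~\ref{gauss}. Section \ref{final} contains a discussion.

We put $c=G=1$ and use the signature $(+---)$. The indices $a,b,c=0,1,2,3$ and $i,j,k,\ldots=1,2,3$ are tetrad indices, and bold letters denote triples of spatial components. The tetrad vectors are $e_a$ and the dual one-forms are $\vt^a=(\vt^0,\bvt)$. We write $\Sigma^i=\frac12e_{ijk}\vt^j\wedge\vt^k$, $\dot f=e_0(f)$, and $f_{,i}=e_i(f)$. All fields are smooth. As in Ref.~\cite{Silenko}, the spin-curvature force is neglected.

\section{Spin precession in an arbitrary tetrad}\label{general}

A parallel transported vector satisfies $dv^a=\cF^a{}_bv^b$, where $\cF^a{}_b=\Gamma^a{}_{bc}\vt^c$ contains the Lorentz connection coefficients. We put $\cF^0{}_i=\cF^i{}_0=\cE_i$ and $\cF^i{}_j=e_{ijk}\cB_k$, and expand these one-forms as
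\begin{equation}
\bm\cE=\bm g\,\vt^0+K\bvt,\qquad \bm\cB=\bm b\,\vt^0+N\bvt .
\label{fields}
\end{equation}
Here $K$ and $N$ are $3\times3$ matrices. The first structure equation determines them uniquely, together with $\bm g$ and $\bm b$:
\begin{equation}
d\vt^0=\cE_i\wedge\vt^i,\qquad d\vt^i=\cE_i\wedge\vt^0+e_{ijk}\cB_k\wedge\vt^j .
\label{cartan}
\end{equation}
The curvature two-forms $\cR=-d\cF+\cF\wedge\cF$ are
\begin{equation}
\cR^0{}_i=-d\cE_i-e_{ijk}\cE_j\wedge\cB_k,\qquad
\cR^i{}_j=-e_{ijk}d\cB_k+\cE_i\wedge\cE_j-\cB_i\wedge\cB_j .
\label{curv}
\end{equation}

The PK fields are the values of the forms (\ref{fields}) on the four-velocity $u^a=(\gamma,\bm u)$, namely $\bm E=\gamma\bm g+K\bm u$ and $\bm B=\gamma\bm b+N\bm u$. A free particle obeys
\begin{equation}
\frac{d\bm u}{d\tau}=\gamma\bm E+\bm u\times\bm B .
\label{geod}
\end{equation}

Let $\mathcal L$ be the pure boost taking $(1,\bm0)$ to $u^a$, and let $\mathcal L(0,\bm\zeta)$ be the four-spin. For a torque-free gyroscope, $d\bm\zeta/d\tau$ is obtained by applying to $\bm\zeta$ the spatial block of $\mathcal L^{-1}\cF(u)\mathcal L-\mathcal L^{-1}d\mathcal L/d\tau$. The two terms give the splitting of Ref.~\cite{Silenko}, $d\bm\zeta/d\tau=\bm\Omega\times\bm\zeta$ with $\bm\Omega=\bm\Omega_L+\bm\Omega_T$ and
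\begin{equation}
\bm\Omega_L=-\gamma\bm B+\frac{\bm u(\bm u\cdot\bm B)}{\gamma+1}+\bm u\times\bm E,\qquad
\bm\Omega_T=-\frac{1}{\gamma+1}\,\bm u\times\frac{d\bm u}{d\tau}.
\label{split}
\end{equation}
Our angular velocities refer to the proper time and are $\gamma$ times those marked by a tilde in Ref.~\cite{Silenko}. From now on the gyroscopes are free, so that Eq.~(\ref{geod}) holds.

Under a local Lorentz transformation $\vt'^a=L^a{}_b\vt^b$, the connection obeys the usual law
\begin{equation}
\cF'=L\cF L^{-1}+dL\,L^{-1}.
\label{gauge}
\end{equation}
The tensor rule stated in Sec.~V of Ref.~\cite{Silenko} omits the last term. It is valid for constant $L$, which is the case checked there and the only case needed for Eq.~(\ref{split}). By Eq.~(\ref{gauge}), all 24 coefficients in Eq.~(\ref{fields}) can be prescribed at one event. Restrictions arise only when a condition is imposed in a whole region.

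At each event, the quantities (\ref{split}) are real analytic functions of $\bm u\in\mathbb R^3$. Hence each of the identities imposed below holds for all velocities if it holds for an open set of them, for example for sufficiently slow gyroscopes. Since $\gamma$ is even in $\bm u$, the even and odd parts of such an identity can be treated separately.

We will repeatedly use the case in which the precession is transverse to the velocity. Equation (\ref{split}) gives $\bm u\cdot\bm\Omega_T=0$ and $\bm u\cdot\bm\Omega_L=-\gamma\,\bm u\cdot\bm b-\bm u\cdot N\bm u$. Thus $\bm u\cdot\bm\Omega=0$ for all $\bm u$ if and only if $\bm b=0$ and $N$ is antisymmetric. In this case $\bm\cB=\bm n\times\bvt$ for some $\bm n$, and
\begin{equation}
\bm\Omega_L=\bm u\times(\gamma\bm n+\bm E),\qquad
\bm\Omega_T=-\frac{\bm u\times[\gamma\bm E+(\gamma^2-1)\bm n]}{\gamma+1}.
\label{transv}
\end{equation}

\section{Tetrads in which one of the two contributions is absent}\label{absent}

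\subsection{Pure Thomas precession}

Suppose that $\bm\Omega_L=0$ for all $\bm u$ in some region. Then Eq.~(\ref{transv}) applies and gives $\bm g=-\bm n$ and $K=\kappa I$, where $\kappa$ is a function. Equation (\ref{cartan}) becomes
\begin{equation}
d\vt^a=\phi\wedge\vt^a,\qquad \phi=\bm n\cdot\bvt-\kappa\vt^0 .
\label{vect}
\end{equation}
Exterior differentiation yields $d\phi\wedge\vt^a=0$ for every $a$, so $d\phi=0$. Locally $\phi=d\ln W$ and the forms $\vt^a/W$ are closed, that is, $\vt^a=W\,dx^a$. Conversely, such a tetrad satisfies Eq.~(\ref{vect}) and has $\bm\Omega_L=0$. We obtain the following statement.

\emph{(A) The precession of all free gyroscopes is a pure Thomas precession if and only if the tetrad has locally the form $\vt^a=W\,dx^a$. Such tetrads exist locally if and only if the spacetime is conformally flat.}

The integration of Eq.~(\ref{vect}) is the known relation between conformal flatness and flat metric connections with vectorial torsion \cite{Yano,AF}.

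\subsection{Absence of the Thomas precession}

Now suppose that $\bm\Omega_T=0$ for all $\bm u$ in a connected region. The odd and even parts of this condition are
$$\bm u\times(\gamma^2\bm g+\bm u\times N\bm u)=0,\qquad \bm u\times(K\bm u+\bm u\times\bm b)=0 .$$
The term linear in $\bm u$ gives $\bm g=0$. Then $N=fI$ and $K\bm u=\kappa\bm u+\bm b\times\bm u$ for some functions $f$ and $\kappa$. Equation (\ref{cartan}) takes the form
\begin{equation}
d\vt^0=2\bm b\cdot\bm\Sigma,\qquad d\bvt=(\kappa\bvt+2\bm b\times\bvt)\wedge\vt^0-2f\bm\Sigma ,
\label{free}
\end{equation}
which implies $d\bm\Sigma=-2\vt^0\wedge(\kappa\bm\Sigma+\bm b\times\bm\Sigma)$. The conditions $d^2\vt^0=0$ and $d^2\vt^i=0$ read
\begin{gather*}
\dot{\bm b}=2\kappa\bm b,\qquad b_{j,j}=0,\qquad f_{,i}=-\kappa b_i,\\
2b_{m,i}=e_{mji}\kappa_{,j}+2(\kappa f-\dot f)\delta_{im}.
\end{gather*}
The trace of the last equation gives $\dot f=\kappa f$. Therefore
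\begin{equation}
db_m=2\kappa b_m\vt^0+\tfrac12e_{mji}\kappa_{,j}\vt^i,\qquad df=\kappa(f\vt^0-\bm b\cdot\bvt).
\label{db}
\end{equation}
The coefficient of $\vt^l\wedge\vt^0$ in $d^2b_m=0$, symmetrized over $l$ and $m$, is
$$\tfrac32(\kappa_{,l}b_m+\kappa_{,m}b_l)-\delta_{lm}\kappa_{,j}b_j=0 .$$
The first matrix has rank at most two, so both terms vanish. Thus $\kappa_{,l}=0$ wherever $\bm b\ne0$. On this open set, the spatial part of $d^2b_m=0$ reduces to $\kappa b_m\,\bm b\cdot\bm\Sigma=0$. Hence $\kappa=0$ there, and $\bm b$ and $f$ are locally constant. By continuity, $\bm b$ is either zero everywhere or a nonzero constant.

If $\bm b=0$, Eqs.~(\ref{free}) and (\ref{db}) show that locally $\vt^0=dt$ and that $\kappa$ and $f$ depend only on $t$. Writing $\kappa=-\dot W/W$, we have $f=f_0/W$ with a constant $f_0$. The forms $\bar{\bvt}=\bvt/W$ satisfy $d\bar{\bvt}=-2f_0\bar{\bm\Sigma}$. These are the Maurer-Cartan equations of $\mathbb R^3$ or $SU(2)$. The metric describes a flat or closed Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) universe with an arbitrary scale factor.

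If $\bm b\neq0$, the coefficients $\Gamma_{abc}$ are constant and totally antisymmetric. This is the Cartan-Schouten parallelism of a Lie group with a bi-invariant metric \cite{CS}. The tensor $\Gamma_{abc}$ is dual to a constant vector whose square is proportional to $f^2-\bm b^2$. A constant Lorentz transformation brings this vector to a normal form. For a timelike, spacelike, or null vector, Eq.~(\ref{free}) then defines, respectively, the Einstein static universe, the product $AdS_3\times\mathbb R$, or the Nappi-Witten plane wave \cite{NW}. The curvature is a Lorentz-covariant quadratic function of one vector, so its Weyl part is zero.

Conversely, all these tetrads satisfy Eq.~(\ref{free}) and have $\bm\Omega_T=0$. Since FLRW metrics are also conformally flat, we have proved the following statement.

\emph{(B) A tetrad with no Thomas precession of any free gyroscope exists locally if and only if the spacetime is locally a flat or closed FLRW universe, $AdS_3\times\mathbb R$, or the Nappi-Witten wave. All these spacetimes are conformally flat.}

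Statements (A) and (B) show that neither contribution can be removed, by any choice of tetrad, in a neighborhood of an event where the Weyl tensor is nonzero.

\section{Spin precession collinear with the Thomas precession}\label{collinear}

We call a tetrad \emph{collinear} if $\bm\Omega\times\bm\Omega_T=0$ for all free gyroscopes at all events. This allows $\bm\Omega$ to be any multiple of $\bm\Omega_T$, with a factor depending on both position and velocity.

\subsection{Gravitoelectromagnetic fields of a collinear tetrad}

Consider an event at which $\bm\Omega_T$ does not vanish for all $\bm u$. It is then nonzero for a dense set of velocities, and collinearity implies $\bm u\cdot\bm\Omega=0$. Equation (\ref{transv}) gives
$$\bm\Omega\times\bm\Omega_T=-\frac{\bm u}{\gamma+1}\,\det(\bm u,\bm n,\gamma\bm g+K\bm u).$$
This vanishes if $\bm n=0$. Otherwise, take the third axis along $\bm n$. The determinant vanishes for all $\bm u$ if and only if $g_1=g_2=0$ and $(K\bm u)_1u_2=(K\bm u)_2u_1$. The last condition means that the first two rows of $K$ are those of $\kappa I$.

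A tetrad is thus collinear if and only if one of the following holds at each event:
\begin{equation}
\begin{array}{ll}
\text{(O)}\quad & \bm\Omega_T=0\ \text{ for all }\bm u;\\
\text{(I)} & \bm\cB=0;\\
\text{(II)} & \bm\cB=\bm n\times\bvt,\quad \bm\cE=\kappa\bvt+\bm n\,\eta,\quad \bm n\ne0 .
\end{array}
\label{cases}
\end{equation}
Here $\eta$ is an arbitrary one-form. Every point of a dense open set has a neighborhood in which a single alternative holds throughout, and we work in such neighborhoods. In case (O), a vacuum spacetime is flat by statement (B).

In vacuum, the curvature is determined by two symmetric traceless matrices $P$ and $Q$. Up to signs, they are the electric and magnetic parts of the Weyl tensor, and they are defined by
\begin{equation}
\tfrac12e_{lij}\cR^i{}_j=-P_{lk}\Sigma^k+Q_{lk}\vt^0\wedge\vt^k .
\label{PQ}
\end{equation}
When $Q=0$, the full curvature is
\begin{equation}
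\cR^i{}_j=P_i\wedge\vt^j-P_j\wedge\vt^i,\qquad \cR^0{}_i=P_i\wedge\vt^0,\qquad P_i=P_{ik}\vt^k .
\label{electric}
\end{equation}

\subsection{Spherical and plane symmetry}\label{sym}

Both remaining cases will lead to fields of the form
\begin{equation}
\bm\cE=\kappa\bvt+\bm\ell\,\alpha,\qquad \bm\cB=m\,\bm\ell\times\bvt,\qquad d\bm\ell=\rho\,\bvt_\perp .
\label{radial}
\end{equation}
Here $\bm\ell$ is a unit vector, $\alpha$ is a one-form, $\kappa,m,\rho$ are functions, and $\bvt_\perp=\bvt-\bm\ell\sigma$ with $\sigma=\bm\ell\cdot\bvt$. For these fields, Eq.~(\ref{cartan}) is equivalent to
\begin{equation}
d\vt^0=\omega\wedge\sigma,\qquad d\sigma=\omega\wedge\vt^0,\qquad d\bvt_\perp=\psi\wedge\bvt_\perp ,
\label{warp}
\end{equation}
where $\omega=\alpha+\kappa\sigma$ and $\psi=(m+\rho)\sigma-\kappa\vt^0$.

The first two equations show that the planes $\vt^0=\sigma=0$ are tangent to two-surfaces. They also show that the Lie derivative of $g_{(2)}=(\vt^0)^2-\sigma^2$ along any vector field tangent to these surfaces is zero. Thus $g_{(2)}$ is a metric on the local space of the surfaces.

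The third equation gives $d\psi\wedge\bvt_\perp=0$, so $d\psi$ is a multiple of the transverse area form. But $\psi$ vanishes on the surfaces, and hence so does $d\psi$. Therefore $d\psi=0$ and $\psi=d\ln r$, where $r$ is constant on each surface. It follows that $\bvt_\perp=r\,d\bm y$ for a map $\bm y$ of rank two.

Finally, $d\bm\ell=\rho r\,d\bm y$ implies $d(\rho r)\wedge d\bm y=0$, so $\rho r$ is constant. If it is nonzero, we can take $\bm y=\bm\ell$ after rescaling $r$ and, if necessary, reversing $\bm\ell$. If it is zero, $\bm\ell$ is constant and $\bm y$ lies in a plane normal to it. In both cases
\begin{equation}
ds^2=g_{(2)}-r^2\,d\bm y\cdot d\bm y ,
\label{warped}
\end{equation}
where $\bm y$ ranges over the unit sphere or over a plane.

Conversely, take any metric (\ref{warped}) and orthonormal forms $\vt^0,\sigma$ of $g_{(2)}$. Put $\bvt=\bm\ell\sigma+r\,d\bm y$, with $\bm\ell$ the unit normal to the sphere or plane. Then Eq.~(\ref{warp}) holds with $\psi=d\ln r$ and $\rho=1/r$ or $0$, and it defines $\kappa$, $m$, and $\alpha$. The fields have the form (\ref{radial}), so this tetrad is collinear.

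By the Birkhoff theorem and its plane-symmetric version (see Ref.~\cite{Taub} and Chap.~15 of Ref.~\cite{Exact}), a curved vacuum metric of the form (\ref{warped}) is, near a generic point,
\begin{equation}
ds^2=F\,dt^2-\frac{dr^2}{F}-r^2\,d\bm y\cdot d\bm y,\qquad F=\varepsilon-\frac{2M}{r},\qquad M\ne0 .
\label{birk}
\end{equation}
For the sphere, $\varepsilon=1$ and this is the Schwarzschild metric. For the plane, $\varepsilon=0$. It is then a Kasner metric if $M>0$ and the static Taub metric if $M<0$.

As an example, static observers in the Schwarzschild field have $\kappa=0$, $m=(V-1)/r$, and $\alpha=-M\vt^0/(r^2V)$, where $V=\sqrt F$. Equation (\ref{transv}) gives the exact relation
$$\bm\Omega=-\frac{(1+3V)\gamma+2V}{(1+3V)\gamma^2-2V}\,\bm\Omega_T .$$
The factor tends to $-3$ when $V\to1$ and $\gamma\to1$. The freely falling Painlev\'e-Gullstrand tetrad (see, e.g., Ref.~\cite{HL}) has $m=0$ and $\bm\Omega=-\bm\Omega_T/\gamma$.

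\subsection{Vacuum fields with zero gravitomagnetic field}

In case (I), Eq.~(\ref{curv}) gives $\cR^i{}_j=\cE_i\wedge\cE_j$. Comparison with Eq.~(\ref{PQ}) shows that
\begin{equation}
P=-\cof K,\qquad Q_{lk}=e_{lij}g_iK_{jk},
\label{cof}
\end{equation}
where $\cof K$ is the matrix of cofactors. A symmetric traceless matrix cannot have rank one. If $K$ had rank two, $P$ would have rank one, so this is excluded. If $K$ has rank at most one, then $P=0$ and $Q$ has rank at most one, so the curvature is zero.

Wherever the curvature is nonzero, $K$ is therefore invertible. It is symmetric because $\cof K$ is, and its eigenvalues satisfy
\begin{equation}
k_1k_2+k_2k_3+k_3k_1=0,\qquad k_1k_2k_3\ne0 .
\label{eig}
\end{equation}
In an eigenbasis, the symmetry of $Q$ requires $g_3(k_1+k_2)=0$ and the cyclic permutations of this relation. By Eq.~(\ref{eig}), no sum $k_i+k_j$ vanishes. Hence $\bm g=0$ and $Q=0$, and locally $\vt^0=dt$.

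At this stage the spacetime is a vacuum silent universe. Mars \cite{Mars} has shown by computer algebra that such a universe of Petrov type I is a Kasner spacetime. Here the slices are flat, and a short direct argument covers all Petrov types.

Put $h=\tr K$. The equation $-d\cE_i=P_i\wedge\vt^0$, together with the identity $\cof K=K^2-hK$ which follows from Eq.~(\ref{eig}), gives
\begin{equation}
\dot K=hK,\qquad K_{ij,l}=K_{il,j}.
\label{evol}
\end{equation}
Thus $K_{ij,l}$ is totally symmetric, and one constant rotation diagonalizes $K$ along a whole integral curve of $e_0$. We work on such a curve and do not sum over repeated indices. Equation (\ref{cartan}) implies the commutation rule $e_0(f_{,l})=(\dot f)_{,l}+k_lf_{,l}$ for any function $f$. Hence
\begin{equation}
e_0(K_{ij,l})=k_ih_{,l}\delta_{ij}+(h+k_l)K_{ij,l},\qquad e_0(h_{,l})=(2h+k_l)h_{,l}.
\label{evol2}
\end{equation}
The first expression must be symmetric in $j$ and $l$. Since the three eigenvalues cannot all be equal, this yields
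\begin{equation}
K_{12,3}=0,\qquad (k_i-k_l)K_{ii,l}=k_ih_{,l}\quad(i\ne l).
\label{constr}
\end{equation}
Apply $e_0$ to the second relation and use Eqs.~(\ref{evol})--(\ref{constr}). The left and right sides become $k_ih_{,l}(2h+k_i)$ and $k_ih_{,l}(3h+k_l)$, respectively. Therefore
\begin{equation}
h_{,l}\,(h+k_l-k_i)=0\qquad(i\neq l).
\label{constr2}
\end{equation}

Suppose that the eigenvalues are distinct in an open set. Equation (\ref{constr2}) forces $h_{,l}=0$, because otherwise the two eigenvalues other than $k_l$ would coincide. Equation (\ref{constr}) and the definition of $h$ then give $K_{ij,l}=0$ for all indices. Since $h^2=\sum k_i^2>0$, Eq.~(\ref{evol}) integrates to $k_i=-p_i/t$ after a shift of $t$, with constants obeying $\sum p_i=\sum p_i^2=1$. The forms $|t|^{-p_i}\vt^i$ are closed, and we obtain the Kasner metric
\begin{equation}
ds^2=dt^2-\sum_i|t|^{2p_i}(dx^i)^2 .
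\label{kasner}
\end{equation}
Conversely, its diagonal tetrad has $\bm\cB=0$ and is collinear.

Suppose instead that two eigenvalues coincide in an open set. By Eq.~(\ref{eig}), $K_{ij}=\kappa(\delta_{ij}-\frac32\ell_i\ell_j)$ with a unit vector $\bm\ell$. At a given event, take the third axis along $\bm\ell$ and let $A,B=1,2$. Equation (\ref{constr}) gives successively $h_{,A}=0$, $K_{33,A}=0$, and $K_{AB,3}=\frac23h_{,3}\delta_{AB}$. Hence
$$-\tfrac32\kappa\,d\ell_A=dK_{A3}=\tfrac23h_{,3}\,\vt^A .$$
The fields have the form (\ref{radial}) with $m=0$, and the metric is given by Eq.~(\ref{birk}).

\subsection{Vacuum fields with nonzero gravitomagnetic field}

In case (II), put $\nu=\bm n\cdot\bvt$ and $\phi=\nu-\kappa\vt^0$. Then
\begin{gather*}
d\vt^0=\eta\wedge\nu,\qquad d\vt^i=\phi\wedge\vt^i+n_i\,\eta\wedge\vt^0,\\
e_{ijk}\cB_k=n_i\vt^j-n_j\vt^i,\qquad
\cB_i\wedge\cB_j=\bm n^2\vt^i\wedge\vt^j-\nu\wedge(n_i\vt^j-n_j\vt^i).
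\end{gather*}
Substitution into Eq.~(\ref{curv}) gives $\cR^i{}_j=\Pi_i\wedge\vt^j-\Pi_j\wedge\vt^i$, where
\begin{equation}
\Pi_i=-dn_i-\lambda\vt^i+\kappa n_i(\vt^0+\eta),\qquad \lambda=\tfrac12(\bm n^2-\kappa^2).
\label{Pi}
\end{equation}
Compare this with Eq.~(\ref{PQ}). The matrix $Q_{lk}=e_{lik}\Pi_i(e_0)$ is antisymmetric as well as symmetric, so $Q=0$ and $\Pi_i(e_0)=0$. The spatial part gives $\Pi_k(e_l)-\delta_{kl}\Pi_j(e_j)=P_{lk}$. Since $P$ is traceless, $\Pi_i=P_i$.

The other curvature forms are
\begin{align*}
-\cR^0{}_i={}&(d\kappa-\kappa^2\vt^0-\bm n^2\eta)\wedge\vt^i+dn_i\wedge\eta\\
&+n_i(d\eta+\eta\wedge\nu+\kappa\,\eta\wedge\vt^0).
\end{align*}
Eliminating $dn_i$ by Eq.~(\ref{Pi}) and using Eq.~(\ref{electric}), we find
\begin{equation}
P_i\wedge\xi=\chi\wedge\vt^i+n_i(d\eta+\eta\wedge\nu),
\label{key}
\end{equation}
where $\xi=\eta-\vt^0$ and $\chi=d\kappa-\kappa^2\vt^0+(\lambda-\bm n^2)\eta$.

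We also need the Bianchi identity $d\cR^0{}_i=\cE_j\wedge\cR^j{}_i-\cR^0{}_j\wedge\cF^j{}_i$. Its part without $\vt^0$ is algebraic: modulo $\vt^0$, it reads $2P_i\wedge\eta\wedge\nu+\eta\wedge n_jP_j\wedge\vt^i=0$. With $\xi=\xi_0\vt^0+\bm w\cdot\bvt$ and $\bm\ell=\bm n/|\bm n|$, this becomes
\begin{equation}
2P(\bm w\times\bm\ell)+\bm w\times P\bm\ell=0 .
\label{bianchi}
\end{equation}

At a given event, take the third axis along $\bm\ell$. The transverse components of Eq.~(\ref{key}) are
\begin{equation}
P_A\wedge\xi=\chi\wedge\vt^A,\qquad A=1,2 .
\label{keyA}
\end{equation}
The form $\xi$ cannot vanish in an open set. If it did, Eq.~(\ref{keyA}) would give $\chi=0$, and Eq.~(\ref{key}) would reduce to $2n_i\vt^0\wedge\nu=0$, which contradicts $\bm n\ne0$. We now show that wherever $\xi\neq0$,
\begin{equation}
P_A=\mu\,\vt^A
\label{typeD}
\end{equation}
for some $\mu$. By continuity, this then holds everywhere.

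If $\xi_0\ne0$, Eq.~(\ref{typeD}) follows at once from the terms of Eq.~(\ref{keyA}) that contain $\vt^0$. Otherwise $\bm w\ne0$, and we choose the axes so that $\bm w=(w_1,0,w_3)$. Denoting the spatial part of $\chi$ by $\bm c$, we obtain from Eq.~(\ref{keyA})
\begin{equation}
(P\bm z)\times\bm w=\bm c\times\bm z\qquad\text{for all }\bm z\perp\bm\ell .
\label{keyS}
\end{equation}

If $w_1=0$, Eq.~(\ref{bianchi}) gives $P_{13}=P_{23}=0$. The left side of Eq.~(\ref{keyS}) is then orthogonal to $\bm\ell$ for every $\bm z$. Thus $\bm c$ is parallel to $\bm\ell$, and Eq.~(\ref{typeD}) follows.

If $w_1\ne0$, Eq.~(\ref{bianchi}) and $\tr P=0$ give
$$P_{12}=P_{23}=0,\qquad w_1(P_{11}-P_{22})+w_3P_{13}=0 .$$
Equation (\ref{keyS}) with $\bm z=(0,1,0)$ gives $c_3=-P_{22}w_3$. Its second component with $\bm z=(1,0,0)$ then reads
$$w_1P_{13}-w_3(P_{11}-P_{22})=0 .$$
These two linear equations have the determinant $w_1^2+w_3^2\neq0$. Hence $P_{13}=0$ and $P_{11}=P_{22}$, which is again Eq.~(\ref{typeD}).

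The transverse part of Eq.~(\ref{Pi}) now reads $|\bm n|\,d\bm\ell=-(\mu+\lambda)\bvt_\perp$. The fields therefore have the form (\ref{radial}), and the metric is either flat or given by Eq.~(\ref{birk}).

\subsection{Uniqueness theorem and the Kerr metric}

All alternatives in Eq.~(\ref{cases}) have been treated, and we can state the main result.

\emph{(C) Let a region of a vacuum spacetime carry a collinear tetrad. Then every point of a dense open subset has a neighborhood isometric to a part of the Minkowski spacetime, a Schwarzschild spacetime (with mass of either sign), a Kasner spacetime, or the static Taub spacetime. Conversely, each of these spacetimes admits collinear tetrads.}

In particular, no region of a rotating Kerr spacetime admits a collinear tetrad. This resembles the nonexistence of conformally flat axisymmetric slices studied by Garat and Price \cite{GP}. Here, however, the tetrad need have no symmetry and its observers need not be orthogonal to any slicing.

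The obstruction persists in the presence of a cosmological constant $\Lambda$, which only replaces $P$ by $P-\frac13\Lambda I$ in Eqs.~(\ref{PQ}) and (\ref{cof}). In case (O) the Weyl tensor is zero, and in case (II) we still have $Q=0$. In case (I), $\tr Q=0$ and
$$(\cof K)_{lk}Q_{lk}=\det K\;e_{lil}\,g_i=0 .$$
Thus $\tr(PQ)=0$ in every case, that is, \emph{the Pontryagin density of an Einstein space with a collinear tetrad vanishes}. For the Kerr-(anti-)de Sitter metric, this density is proportional to $M^2\,\mathrm{Im}\,(r-ia\cos\theta)^{-6}$. It vanishes on no open set when $Ma\ne0$.

The rigidity in statement (C) is a nonlinear property of the vacuum equations. The tetrad $\vt^0=dt/U$, $\bvt=U\,d\bm x$ is collinear for every positive function $U(\bm x)$, since it has $\kappa=0$, $\nu=d\ln U$, and $\eta=\vt^0$. This family contains the linearized field of an arbitrary static mass distribution, as well as the Majumdar-Papapetrou solutions of the Einstein-Maxwell equations.

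\section{Gauss law for the Thomas effect and the minimal precession}\label{gauss}

We now estimate how small the two contributions can be made. Consider a stationary metric with the standard asymptotic form (see Sec.~19.3 of Ref.~\cite{MTW})
$$ds^2=\Bigl(1-\frac{2M}{r}\Bigr)dt^2-\Bigl(1+\frac{2M}{r}\Bigr)d\bm r\cdot d\bm r+O(r^{-2}),$$
where the first derivatives of the remainder are $O(r^{-3})$. This includes the Kerr metric. Choose a reference tetrad equal to $(1-M/r)dt$, $(1+M/r)d\bm r$ up to stationary terms of the same orders. Its fields are $\bm\cE=\bm g_N\vt^0$ and $\bm\cB=\bm g_N\times\bvt$ up to $O(r^{-3})$, where $\bm g_N=-M\bm r/r^3$. The leading terms of Eq.~(\ref{transv}) are the values found in Ref.~\cite{Silenko}:
\begin{equation}
\bm\Omega_T^*=-\frac{2\gamma^2-1}{\gamma+1}\,\bm u\times\bm g_N,\qquad
\bm\Omega_L^*=2\gamma\,\bm u\times\bm g_N .
\label{star}
\end{equation}

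We call a tetrad \emph{admissible} if it is obtained from the reference one by a local Lorentz transformation with
\begin{equation}
L-1=O(r^{-q}),\qquad \partial_\mu L=O(r^{-1-q}),\qquad \tfrac12<q\le1 ,
\label{adm}
\end{equation}
uniformly in $t$. It may be time dependent, and its connection coefficients may be much larger than $M/r^2$.

For an arbitrary tetrad, let $n_l=\frac12e_{lji}N_{ij}$. This agrees with the earlier definition of $\bm n$ when $N$ is antisymmetric. Let angular brackets denote the average over the directions of $\bm u$ at fixed $\gamma>1$. Terms odd in $\bm u$ drop out, and $\langle\bm u\times N\bm u\rangle=\frac23(\gamma^2-1)\bm n$. Equations (\ref{geod}) and (\ref{split}) give the exact relations
\begin{equation}
\begin{split}
\langle\bm u\times\bm\Omega_T\rangle&=\tfrac23(\gamma-1)\left[\gamma^2\bm g+(\gamma^2-1)\bm n\right],\\
\langle\bm u\times\bm\Omega_L\rangle&=-\tfrac23\gamma(\gamma^2-1)(\bm g+\bm n).
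\end{split}
\label{avg}
\end{equation}

Let $\bm\beta$ and $\bm\theta$ be the boost and rotation parts of $\ln L$, with the same conventions as for $\bm\cE$ and $\bm\cB$. By Eqs.~(\ref{gauge}) and (\ref{adm}), these forms change by $d\bm\beta$ and $d\bm\theta$, respectively, up to $O(r^{-1-2q})$. The difference between tetrad and coordinate components produces errors of the same order. Hence
\begin{equation}
\bm g=\bm g_N+\partial_t\bm\beta+O(r^{-1-2q}),\qquad
\bm n=\bm g_N+\tfrac12\nabla\times\bm\theta+O(r^{-1-2q}).
\label{gn}
\end{equation}

For $X=T,L$, let $\Phi_X$ be the flux of $\langle\bm u\times\bm\Omega_X\rangle$ through the coordinate sphere of radius $r$, averaged over a time interval that grows at least as fast as $r^2$. The curl in Eq.~(\ref{gn}) has no flux, and the time average of $\partial_t\bm\beta$ is $O(r^{-2-q})$. Both $\bm g$ and $\bm n$ therefore have the averaged flux $-4\pi M+O(r^{1-2q})$. These are the Komar mass integral \cite{Komar} and the tetrad form of the total energy integral \cite{Nester}. Equation (\ref{avg}) turns them into
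\begin{equation}
\begin{split}
\Phi_T&=-\frac{8\pi}{3}(\gamma-1)(2\gamma^2-1)M+O(r^{1-2q}),\\
\Phi_L&=\frac{16\pi}{3}\gamma(\gamma^2-1)M+O(r^{1-2q}).
\end{split}
\label{flux}
\end{equation}
The condition $q>1/2$ cannot be relaxed. The Painlev\'e-Gullstrand tetrad is a radial boost of the static one with $q=1/2$. It has $\bm g=\bm n=0$, so both fluxes vanish.

Let $\|\cdot\|^2$ denote the mean square over the sphere, the time interval, and the directions of $\bm u$. Write Eq.~(\ref{star}) as $\bm\Omega_X^*=c_X\,\bm u\times\bm g_N$. Then $\bm\Omega_X^*\cdot\bm\Omega_X=-c_X\,\bm g_N\cdot(\bm u\times\bm\Omega_X)$, and the mean of this product is $c_XM\Phi_X/(4\pi r^4)$. By Eq.~(\ref{flux}), it equals $\|\bm\Omega_X^*\|^2=\frac23c_X^2(\gamma^2-1)M^2/r^4$ up to $O(r^{-3-2q})$. Consequently,
\begin{equation}
\|\bm\Omega_X\|^2=\|\bm\Omega_X^*\|^2+\|\bm\Omega_X-\bm\Omega_X^*\|^2+O(r^{-3-2q}).
\label{pyth}
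\end{equation}
The same argument applies to the total precession, with the flux $\Phi_T+\Phi_L$ and the coefficient $c_T+c_L=(2\gamma+1)/(\gamma+1)$. This proves the last statement.

\emph{(D) In every admissible tetrad and for every $\gamma>1$, the fluxes are given by Eq.~(\ref{flux}), and}
\begin{equation}
\begin{split}
\liminf_{r\to\infty}r^4\|\bm\Omega_T\|^2&\ge\frac{2(\gamma-1)(2\gamma^2-1)^2}{3(\gamma+1)}\,M^2,\\
\liminf_{r\to\infty}r^4\|\bm\Omega_L\|^2&\ge\frac83\gamma^2(\gamma^2-1)\,M^2,\\
\liminf_{r\to\infty}r^4\|\bm\Omega\|^2&\ge\frac{2(\gamma-1)(2\gamma+1)^2}{3(\gamma+1)}\,M^2 .
\end{split}
\label{bounds}
\end{equation}
\emph{The reference tetrad attains all three bounds.}

By Eq.~(\ref{pyth}), $r^4\|\bm\Omega_X\|^2$ converges to its bound if and only if $r^2\|\bm\Omega_X-\bm\Omega_X^*\|\to0$.

\section{Discussion and summary}\label{final}

The general formula for the Thomas effect \cite{Silenko} defines a quantity that can be changed at will at any single event. We have shown that it nevertheless carries invariant information in any finite region. The Weyl tensor prevents the removal of either the Thomas contribution or the gravitomagnetic one. The two kinds of removal are not equivalent. The whole precession can be made a Thomas precession in every conformally flat spacetime, whereas the Thomas precession can be eliminated only in the spacetimes listed in statement (B).

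The geodetic precession is often described as a multiple of the Thomas precession. Statement (C) gives the exact range of validity of this description in vacuum. It works for the Schwarzschild field at any distance and velocity, and for the Kasner and Taub fields. It fails in every tetrad for all other curved vacuum fields, including those of rotating black holes and plane gravitational waves.

Far from a stationary source, the coefficients $2\gamma^2-1$ and $2\gamma$ in Eq.~(\ref{star}) are not accidents of the isotropic tetrad. They fix fluxes common to all admissible tetrads, and they give the smallest possible mean-square angular velocities. A measurement of the Thomas contribution alone, averaged as in Eq.~(\ref{flux}), determines the mass of the source.

Statements (A) and (B) and the alternatives (\ref{cases}) use no field equations. The complete list in statement (C) is restricted to vacuum with $\Lambda=0$. For $\Lambda\ne0$ we have proved only the Pontryagin obstruction, and the classification in the presence of matter remains open.

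\end{document}
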